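# The quantum limit to the transport of qubits around a black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a qubit carried by the spin of a freely falling particle, described by an exact solution of the Dirac equation and read in the comoving frame. We find the best teleportation fidelity, over all localized wave packets and all protocols, to first order in the reduced Compton wavelength $\lambda$. It equals $1-\lambda|\Omega|/6$, where the vector $\Omega$ is built from the magnetic part of the curvature and the Jacobi fields of the geodesic. The loss is imposed by the uncertainty principle. We evaluate $\Omega$ around a Kerr black hole through an exact reduction to a Newtonian two-centre problem. It remains bounded on bound equatorial orbits and can grow linearly with time on inclined ones. For a fall from rest at infinity to a Schwarzschild horizon of radius $r_S$, the unavoidable loss at the worst angular momentum lies between $0.40\,\lambda/r_S$ and $0.5\,\lambda/r_S$.

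## 1. Introduction

The effect of a black hole on entanglement has been studied with delocalized field modes [1] and with localized qubits. In the second approach, Palmer, Takahashi and Westman [2] showed that, at leading WKB order, the spin of a fermion is transported unitarily along its worldline. Viennot and Moro [3] added an adiabatic approximation and derived a formula for the teleportation fidelity when one qubit falls towards a black hole. Their formula gives a loss of order one near the horizon, independent of the fermion mass. The leading-order transport is also known exactly in the Kerr spacetime [4, 5, 6].

Two lines of work go beyond the pointlike qubit. Following [7], Terashima and Ueda [8] and later authors [9, 10] computed the decoherence caused by the momentum spread of chosen packets. These models use a single local frame at the centre of the packet, and [8] finds no decoherence for a comoving observer. Other works derive the spin-curvature coupling and the resulting corrections to the trajectory [11, 12, 13, 14, 15]. To our knowledge, neither line determines how much fidelity must be lost when the packet and the protocol are chosen as well as possible.

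In this paper we answer that question. For any timelike geodesic segment in a globally hyperbolic spacetime, we prove that the optimal fidelity is
$$F_{\rm opt}=1-\frac{\lambda}{6}|\Omega|+o(\lambda).\tag{1}$$
Different parts of the packet undergo slightly different spin rotations. The three rotation angles are quantum observables, and $\Omega$ collects their Poisson brackets. When $\Omega\ne0$, no packet makes all three sharp. Commutator arguments of this kind also limit quantum gates subject to conservation laws [16].

Section 2 derives the dynamics of the qubit from the Dirac equation, with error bounds. Section 3 proves (1) and explains the difference with [3]. Section 4 treats the Rindler, Kerr and Schwarzschild spacetimes.

*We set $\hbar=c=G=1$ and $\lambda=1/m$, where $m$ is the fermion mass. The signature is $(-+++)$ and $[\nabla_\rho,\nabla_\sigma]v^\mu=R^\mu{}_{\nu\rho\sigma}v^\nu$. Asymptotic statements refer to $\lambda\to0$ for a fixed geodesic segment.*

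*Note on the semiclassical calculus: $B\subset\mathbb R^3$ is a small ball centred at $0$, and $z=(x,p)$ with $\{x^i,p_j\}=\delta^i_j$. A symbol is a smooth, compactly supported, possibly matrix-valued function on $\frac12B\times\mathbb R^3$. Its Weyl quantization with $p\mapsto-i\lambda\partial_x$ is ${\rm Op}(a)$. We multiply it on both sides by a fixed real cutoff equal to $1$ on $\frac12B$, so that it acts on $L^2(B)$. Operator errors are in operator norm. We use the following standard facts [17].*

- *${\rm Op}(a)^\dagger={\rm Op}(a^\dagger)$ and $\|{\rm Op}(a)\|\le\sup\|a\|+o(1)$.*
- *${\rm Op}(a){\rm Op}(b)$ has an expansion in powers of $\lambda$ beginning with ${\rm Op}(ab)$. It is $O(\lambda^\infty)$ if the supports are disjoint. For scalar symbols, $[{\rm Op}(a),{\rm Op}(b)]=i\lambda{\rm Op}(\{a,b\})+O(\lambda^2)$.*
- *(Egorov) If $h$ is a real scalar symbol with flow $\Phi_\tau$, and $i\lambda\dot V={\rm Op}(h)V$ with $V(0)=1$, then $V^\dagger{\rm Op}(a)V={\rm Op}(a\circ\Phi_\tau)+O(\lambda^2)$.*

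## 2. Dynamics of a qubit carried by a wave packet

### 2.1. The qubit in a freely falling laboratory

Let $\mathcal C$ be a timelike geodesic, with proper time $\tau\in[0,T]$, in a globally hyperbolic spacetime with a spin structure. We use Fermi coordinates $(\tau,x)$ around $\mathcal C$, with $x\in B$. We choose a tetrad $e_A$ which equals the parallel frame on $\mathcal C$ and whose connection form vanishes on $\mathcal C$. Radial parallel transport gives such a tetrad, and the result will not depend on the choice.

In the Dirac representation put $\Gamma^\mu=e^\mu_0+\alpha^ie_i^\mu$. The Dirac equation is
$$i\lambda\Gamma^\mu\nabla_\mu\Psi=\beta\Psi.\tag{2}$$
For $\psi=(\sqrt{-g}\,\Gamma^\tau)^{1/2}\Psi$, the charge on a slice of constant $\tau$ is $\int_B|\psi|^2d^3x$. Equation (2) becomes $i\lambda\partial_\tau\psi=H\psi$. The differential operator $H$ is symmetric by current conservation, and its principal symbol is
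$$H_0=(\Gamma^\tau)^{-1/2}(\Gamma^ip_i+\beta)(\Gamma^\tau)^{-1/2}.$$

Let $\mathscr H$ be the Hilbert space of global solutions of (2). For small $B$, each closed slice is compact, spacelike and acausal, so it extends to a Cauchy surface [18]. Extending data by zero defines isometries $\iota_\tau:L^2(B,\mathbb C^4)\to\mathscr H$.

Let $\psi(\tau)$ be smooth and compactly supported in $B$. If $\phi(\tau)$ is the restriction of a smooth global solution, then $i\lambda\frac{d}{d\tau}\langle\phi|\psi\rangle=\langle\phi|(i\lambda\partial_\tau-H)\psi\rangle$. Hence
$$\|\iota_T\psi(T)-\iota_0\psi(0)\|\le\frac1\lambda\int_0^T\|(i\lambda\partial_\tau-H)\psi\|\,d\tau.\tag{3}$$

Near $z=0$, $H_0$ has two double eigenvalues $h>h_-$. The vector $u$ with covariant components $(-h,p)$ is a future unit timelike vector. The flow $\Phi_\tau$ of $h$ is the geodesic flow parametrized by $\tau$, and it fixes $z=0$. If $(u^0,\mathbf u)$ are the tetrad components of $u$, set
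$$\mathsf s=\frac1{\sqrt{2(1+u^0)}}\begin{pmatrix}1+u^0\\ \sigma\cdot\mathbf u\end{pmatrix},\qquad j=\frac{(\Gamma^\tau)^{1/2}\,\mathsf s}{\sqrt{u^\tau}}.\tag{4}$$
The two columns of $\mathsf s$ are the boosted rest spinors. From $(\Gamma^\mu u_\mu+\beta)\mathsf s=0$ and $\mathsf s^\dagger\Gamma^\mu\mathsf s=u^\mu$ we get $H_0j=hj$ and $j^\dagger j=1$.

The qubit is the Wigner spin in the laboratory. Precisely, we separate it from the motion by any isometry $J_\tau:L^2(B)\otimes\mathbb C^2\to\mathscr H$ such that
$$J_\tau{\rm Op}(a)=\iota_\tau{\rm Op}(ja)+O(\lambda)\tag{5}$$
for all symbols $a$ supported in a fixed small neighbourhood $\mathcal O'$ of $0$. Such isometries exist. Near $0$ we can write $j=e^{ik}\binom10$ with a Hermitian $4\times4$ symbol $k$, and $J_\tau=\iota_\tau e^{i{\rm Op}(k)}\binom10$ satisfies (5). This is a local Foldy–Wouthuysen transformation.

A *localized packet* is a $\lambda$-dependent unit vector $\varphi\in L^2(B)$ such that, for every scalar symbol $a$,
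$$\langle\varphi|{\rm Op}(a)\varphi\rangle\longrightarrow a(0).\tag{6}$$
This only asks that position and velocity concentrate on $\mathcal C$. The shape of the packet and the rate of concentration are arbitrary.

### 2.2. Semiclassical propagation

Along the geodesic with initial data $z$, parallel transport preserves the span of $\mathsf s$ and the form $\Psi^\dagger\beta\Psi$. There is therefore a unique $W(\tau,z)\in SU(2)$, with $W(0,z)=1$, such that $\mathsf sW$ is parallel. This is the Wigner rotation. We now show that its quantization describes the exact evolution. We use the band reduction method, as developed for the flat Dirac equation in [19, 20].

Put $\hat J={\rm Op}(j+\lambda j_1)$, with all functions cut off outside a neighbourhood of $\overline{\mathcal O'}$. We look for $j_1$ and a $2\times2$ symbol $b$ such that
$$(i\lambda\partial_\tau-H)\hat J=\hat J\big(i\lambda\partial_\tau-{\rm Op}(h+\lambda b)\big)+{\rm Op}(\varepsilon_0+\lambda\varepsilon_1)+O(\lambda^2),\tag{7}$$
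where $\varepsilon_0,\varepsilon_1$ vanish on $\mathcal O'$. The order $\lambda^0$ holds because $H_0j=hj$. The order $\lambda^1$ has the form $(h-H_0)j_1+jb+\mathsf r=0$, where $\mathsf r$ is a smooth symbol that does not involve $j_1$ or $b$. It is solved by
$$b=-j^\dagger\mathsf r,\qquad j_1=-\frac{(1-jj^\dagger)\mathsf r}{h-h_-}.$$

To identify $b$, take a local solution of $\partial_\tau S+h(\tau,x,\partial_xS)=0$ through a given point of phase space. Let $v^i=u^i/u^\tau$ be its velocity field, and let $c$ solve
$$\dot c+\tfrac12({\rm div}\,v)c=-ibc$$
along the rays. Then $ce^{iS/\lambda}$ is annihilated by $i\lambda\partial_\tau-{\rm Op}(h+\lambda b)$ up to $O(\lambda^2)$. By (7), its image under $\hat J$ is a WKB solution of the Dirac equation to the same order. The leading amplitude of $\Psi$ is $A=\mathsf sc/\sqrt n$, with $n=\sqrt{-g}\,u^\tau$.

Squaring the Dirac operator gives the usual transport equation $2\nabla_uA+(\nabla_\mu u^\mu)A=0$ [2, 11]. Since $\nabla_\mu u^\mu=u^\tau(\dot n/n+{\rm div}\,v)$, it reads
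$$\frac{D}{d\tau}(\mathsf sc)+\tfrac12({\rm div}\,v)\,\mathsf sc=0.$$
Comparing with the equation for $c$, whose value at the given point is arbitrary, we obtain
$$\frac{D\mathsf s}{d\tau}=i\,\mathsf s\,b,\qquad\text{and hence}\qquad i\,\partial_\tau W=(b\circ\Phi_\tau)W.\tag{8}$$

Let $V(\tau)$ be the unitary propagator of ${\rm Op}(h)$. It acts on the motion only. Choose a neighbourhood $\mathcal O$ of $0$ with $\Phi_\tau(\mathcal O)\subset\mathcal O'$ for $0\le\tau\le T$, and a $2\times2$ symbol $a$ supported in $\mathcal O$. By (8) and Egorov's theorem,
$$\big(i\lambda\partial_\tau-{\rm Op}(h+\lambda b)\big)V{\rm Op}(Wa)=O(\lambda^2).$$
Egorov's theorem and disjointness of supports also give ${\rm Op}(\varepsilon_k)V{\rm Op}(Wa)=O(\lambda^2)$. So $\hat JV{\rm Op}(Wa)$ solves the Dirac equation up to $O(\lambda^2)$. Applying (3), and then (5) at both ends, gives
$$J_0\,{\rm Op}(a)=J_T\,V\,{\rm Op}(Wa)+O(\lambda).\tag{9}$$
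Here and below, $V=V(T)$ and $W=W(T,\cdot)$. The error is uniform in the state of the particle.

### 2.3. The precession angles and their brackets

On $\mathcal C$ define the electric and magnetic parts of the curvature,
$$\mathcal E_{ij}=R_{i0j0},\qquad\mathcal B_{ij}=\tfrac12\epsilon_{ikl}R_{klj0}.\tag{10}$$
In Fermi coordinates $h=1+\frac12p^2+\frac12\mathcal E_{ij}x^ix^j+O(|z|^3)$. The linearized flow is therefore the Jacobi equation $\ddot\xi=-\mathcal E\xi$, with $(\xi,\dot\xi)(0)=z$.

The connection form vanishes on $\mathcal C$, so its $\tau$ component is $\omega_{\tau AB}=R_{ABj0}x^j+O(|x|^2)$. Take the upper block of the first equation in (8). The upper block of $\mathsf s$ is $1+O(|z|^2)$, and boost generators are off-diagonal. This gives $b=\frac12\sigma_i\mathcal B_{ij}x^j+O(|z|^2)$, and so
$$W(z)=1-\frac i2\,\sigma\cdot\theta(z)+O(|z|^2),\qquad\theta(z)=\int_0^T\mathcal B\,\xi\,d\tau.\tag{11}$$
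The vector $\theta$ is the classical differential precession of neighbouring gyroscopes [21].

The $\theta_i$ are linear in $z$, so their Poisson brackets are numbers. We define
$$\Omega=\big(\{\theta_2,\theta_3\},\{\theta_3,\theta_1\},\{\theta_1,\theta_2\}\big)=\sum_{k=1}^3\frac{\partial\theta}{\partial x^k}\times\frac{\partial\theta}{\partial p_k}.\tag{12}$$
It transforms as a vector under rotations of the parallel frame. Thus $|\Omega|$ is an inverse length which depends only on the geodesic segment.

## 3. Quantum teleportation

Alice and Bob start with the Bell state $\psi_{\mathbf{AB}}=(|00\rangle+|11\rangle)/\sqrt2$. Bob keeps his qubit in an ideal memory. Alice's qubit is the spin of a particle with packet $\varphi$, so the joint state is $J_0(\varphi\otimes\psi_{\mathbf{AB}})$.

At time $T$, Alice applies $J_T^\dagger$ on the range of $J_T$ and discards the motion. If the particle is outside this range, she substitutes a fixed qubit state. This leaves a two-qubit state $\rho$. Let $F$ be the supremum, over deterministic protocols using $\rho$ with local operations and classical communication (LOCC), of the fidelity $\langle\psi|\rho_{\rm out}|\psi\rangle$ averaged uniformly over input states $\psi$.

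### 3.1. Optimization of the protocol

For $U\in SU(2)$ let $P_U$ be the projector on $(U\otimes1)\psi_{\mathbf{AB}}$, and put
$$d=\min_U{\rm tr}[(1-P_U)\rho].$$
We use two known results. First, $F=(2f_*+1)/3$, where $f_*\ge1-d$ is the largest Bell-state overlap reachable by deterministic LOCC [22]. Second, $f_*\le\frac12\|\rho^{\rm PT}\|_1$, where PT is the partial transpose [23].

After a local rotation, the minimum defining $d$ is at $U=1$. The state $\rho$ results from a channel on Alice's side. Write its Kraus operators as $k_n^0-i\,k_n\cdot\sigma$, with $k_n\in\mathbb C^3$. Then $d=\sum_n|k_n|^2$, and the block $(1-P_1)\rho P_1$ is represented by the vector $e=\sum_n\overline{k_n^0}\,k_n$.

Stationarity in $U$ gives ${\rm Re}\,e=0$. Trace preservation gives $2\,{\rm Im}\,e=-i\sum_n\bar k_n\times k_n$. Hence $|e|\le d/2$ and $\rho=P_1+O(d)$.

Now $P_1^{\rm PT}=\frac12-Q$, where $Q$ is the singlet projector. For small $d$, perturbation theory shows that $\rho^{\rm PT}$ has exactly one negative eigenvalue, equal to
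$${\rm tr}(Q\rho^{\rm PT})+O(d^2)=d-\tfrac12+O(d^2).$$
So $\frac12\|\rho^{\rm PT}\|_1=1-d+O(d^2)$, and
$$1-F=\tfrac23\,d+O(d^2).\tag{13}$$

We also need that $F\to1$ forces $d\to0$. If $\|\rho^{\rm PT}\|_1=2$, convexity shows that every vector in the range of $\rho$ is maximally entangled. Any two-dimensional subspace contains a product vector, so $\rho$ is then pure and $d=0$. Compactness gives the claim.

### 3.2. A lower bound for all packets

Fix a scalar symbol $0\le\chi\le1$ supported in $\mathcal O$ and equal to $1$ near $0$. Write $U^\dagger W=w_0^U-i\,w^U\cdot\sigma$, with real coefficients, and set
$$D(U)^2=\|(1-P_U){\rm Op}(\chi W)(\varphi\otimes\psi_{\mathbf{AB}})\|^2=\sum_{i=1}^3\|{\rm Op}(\chi w_i^U)\varphi\|^2.\tag{14}$$
Take $a=\chi W^\dagger$ in (9), pass to adjoints and multiply on the right by $J_0$. This gives
$${\rm Op}(\chi W)={\rm Op}(\chi)V^\dagger J_T^\dagger J_0+O(\lambda).$$
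The operator ${\rm Op}(\chi)V^\dagger$ commutes with $P_U$ and has norm at most $1+o(1)$. The event in which the particle is outside the range of $J_T$ adds a positive operator to $\rho$. Hence, if $U_\lambda$ realizes the minimum in $d$,
$$D(U_\lambda)\le(1+o(1))\sqrt d+O(\lambda).\tag{15}$$

It suffices to consider sequences $\lambda\to0$ along which $1-F=O(\lambda)$ and $U_\lambda$ converges. By section 3.1 we then have $d=O(\lambda)$. By (6), (14) and (15), the limit $U$ satisfies $w^U(0)=0$. Since $W(0)=1$, it is $\pm1$, and we may take $U=1$.

Choose the third axis along $\Omega$, and let $X_i={\rm Op}(\chi w_i^{U_\lambda})$. These operators are self-adjoint, so Robertson's inequality gives
$$D(U_\lambda)^2\ge2\|X_1\varphi\|\,\|X_2\varphi\|\ge|\langle\varphi|[X_1,X_2]\varphi\rangle|=\lambda\,|\{w_1^1,w_2^1\}(0)|+o(\lambda).$$
The last step is uniform in $U_\lambda$ because $w^U$ depends linearly on $U$. By (11), $w^1=\theta/2+O(|z|^2)$, so the bracket equals $|\Omega|/4$. With (13) and (15), we conclude that
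$$\liminf_{\lambda\to0}\frac{1-F}{\lambda}\ge\frac{|\Omega|}6.\tag{16}$$
The estimates are unchanged when an ancilla is added. By purification, (16) also holds for mixed packets.

### 3.3. Packets which attain the bound

Let $f$ be a normalized even Schwartz function. Let $\varphi$ be $\lambda^{-3/4}f(x/\sqrt\lambda)$, cut off to $B$ and normalized. Then ${\rm Op}(\chi)\varphi=\varphi+O(\lambda^\infty)$. Equation (9) with $a=\chi$ shows that the particle misses the range of $J_T$ with probability $O(\lambda^2)$, and that
$$\sqrt d=\min_UD(U)+O(\lambda).$$

Put $\hat\theta=\theta(x,-i\partial_x)$. After rescaling $x$, Taylor's formula turns ${\rm Op}(\chi W)\varphi$ into
$$f-\tfrac i2\sqrt\lambda\;\sigma\cdot\hat\theta f+O(\lambda).$$
By parity, each $\hat\theta_if$ is orthogonal to $f$. For $U=\upsilon_0+i\,\upsilon\cdot\sigma$ we therefore get
$$D(U)=\Big(|\upsilon|^2+\frac\lambda4\big(\upsilon_0^2\|\hat\theta f\|^2+\|\upsilon\times\hat\theta f\|^2\big)\Big)^{1/2}+O(\lambda).$$
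Since $\upsilon_0^2=1-|\upsilon|^2$, the square root is smallest at $\upsilon=0$ when $\lambda$ is small. Thus $\sqrt d=\frac12\sqrt\lambda\,\|\hat\theta f\|+O(\lambda)$, and
$$F=1-\frac\lambda6\sum_{i=1}^3\|\hat\theta_if\|^2+O(\lambda^{3/2}).\tag{17}$$
If $\theta=0$, the same estimate gives $1-F=O(\lambda^2)$.

Suppose $\Omega\ne0$, and take the third axis along it. Then $\theta_3$ Poisson-commutes with $\theta_1$ and $\theta_2$. So there are linear canonical coordinates $(x',p')$ with
$$\theta_1=\sqrt{|\Omega|}\,x'_1,\qquad\theta_2=\sqrt{|\Omega|}\,p'_1,\qquad\theta_3=0\ \text{ or }\ \theta_3=x'_2.$$
Linear canonical changes preserve centred Gaussians. Choose one with $\langle x_1'^2\rangle=\langle p_1'^2\rangle=\frac12$ and $\langle x_2'^2\rangle$ small. The sum in (17) is then arbitrarily close to $|\Omega|$.

If $\Omega=0$, the coordinates can be chosen so that all three $\theta_i$ depend on $x'$ alone. Squeezing $x'$ makes the sum arbitrarily small. In both cases, letting the squeezing increase slowly enough as $\lambda\to0$ gives a localized packet which saturates (16).

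We have proved the main result.

> *On any timelike geodesic segment, every localized packet and every deterministic LOCC protocol give a fidelity at most $1-\lambda|\Omega|/6+o(\lambda)$. A family of squeezed Gaussian packets attains this value.*

Remark: the loss of order one found in [3] is absent here. It can be traced to a choice of basis. The conserved spin product used there has matrix $G=\bar\sigma^Au_A$. Alice's basis is taken to be $G^{-1}|0\rangle,G^{-1}|1\rangle$, whose Gram matrix is $G^{-1}$. Up to transposition and the adiabatic approximation, the matrix $(\chi_{bc})$ of [3] is then $G_T^{1/2}UG_0^{-1/2}$ with $U$ unitary. In the orthonormal basis $G^{-1/2}|0\rangle,G^{-1/2}|1\rangle$, only $U$ remains, and Alice can undo it. This agrees with the unitarity established in [2].

## 4. Applications

### 4.1. Rindler spacetime

The curvature vanishes, so $\theta=0$. Every fixed profile of section 3.3 gives $1-F=O(\lambda^2)$, including on geodesics which reach the Rindler horizon.

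### 4.2. Kerr black hole

Consider a black hole of mass $M$ and rotation parameter $|a|<M$, extended across its event horizon. Let $t$ be the stationary Killing vector. Let $E$, $L$ and $K$ be the specific energy, axial angular momentum and Carter constant of $\mathcal C$, normalized so that $K=(L-aE)^2$ on equatorial orbits [24]. Put $\zeta=r+iq$ with $q=\pm a\cos\vartheta$, the sign depending on the orientation.

Represent a two-form $\mathsf f$ by its complex three-vector, with real part $\mathsf f_{0i}$ and the same duality convention as $\mathcal E+i\mathcal B$. We use the following classical facts [4, 25].

- The principal two-form satisfies $\nabla_\rho\mathsf f_{\mu\nu}=g_{\rho\mu}t_\nu-g_{\rho\nu}t_\mu$. Its magnetic part in the frame of $\mathcal C$ has squared length $K$.
- In Carter's tetrad, with radial unit vector $\mathbf n$, the forms $\mathsf f$ and $\nabla t$ are represented by $\zeta\mathbf n$ and $M\mathbf n/\zeta^2$. Moreover $\mathcal E+i\mathcal B=M(1-3\,\mathbf n\otimes\mathbf n)/\zeta^3$.

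A change of tetrad acts on these three objects by the same complex rotation. Let $Z=y+i\ell$ represent $\mathsf f$ in the parallel frame. Then $Z\cdot Z=\zeta^2$, the form $\nabla t$ is represented by $\mathcal G(Z)$, and
$$\mathcal G(Z)=\frac{MZ}{(Z\cdot Z)^{3/2}},\qquad\mathcal E+i\mathcal B=\frac M{\zeta^3}\Big(1-\frac{3\,Z\otimes Z}{\zeta^2}\Big)=\mathcal G'(Z).\tag{18}$$
These identities extend across the horizon by analyticity.

Contracting the equation for $\mathsf f$ with $u^\rho$ gives $\dot\ell=0$ and $\dot y_i=-t_i$. Differentiating again,
$$\ddot y=-{\rm Re}\,\mathcal G(y+i\ell),\qquad|\ell|^2=K.\tag{19}$$
This is Newton's equation for the Euler–Vinti problem with two imaginary centres [26]. That problem is a well-known analogue of the Kerr field, with displacement $ia$ [27]. Here the relation is exact, the displacement is $i\sqrt K$, and the motion takes place in the parallel frame.

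By (18), a variation of (19) obeys $\delta\ddot y+\mathcal E\,\delta y=\mathcal B\,\delta\ell$. In particular, *the Jacobi equation is the variational equation of (19) at fixed $\ell$*.

If $K=0$, then $\mathcal B=0$ and $\Omega=0$. Assume $K>0$ from now on. Equation (19) is covariant under simultaneous rotations of $y$ and $\ell$, and under the scaling $(y,\ell,\tau)\mapsto(cy,c\ell,c^{3/2}\tau)$. So $(\delta y,\delta\ell)=(w\times y,w\times\ell)$ and $(y-\frac32\tau\dot y,\ell)$ are variations. For any constant vector $v$, it follows that
$$\Xi_v=\frac1K\Big[(\ell\times v)\times y+(\ell\cdot v)\big(y-\tfrac32\tau\dot y\big)\Big]\quad\text{solves}\quad\ddot\Xi_v+\mathcal E\,\Xi_v=\mathcal Bv.\tag{20}$$
This forced equation also governs the deviation of a spinning body. The solutions (20) correspond to the worldline shift found by Skoupý and Witzany [28].

Since $\mathcal B$ is symmetric, integration by parts in (11) gives
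$$v\cdot\theta=\big[\dot\Xi_v\cdot\xi-\Xi_v\cdot\dot\xi\big]_0^T.\tag{21}$$
Let $\mathsf M$ be the differential of the time-$T$ flow of the separable equation (19), and put
$$(\Delta_i,\Delta'_i)=(\Xi_{e_i},\dot\Xi_{e_i})(T)-\mathsf M\,(\Xi_{e_i},\dot\Xi_{e_i})(0).$$
Because $\mathsf M$ is symplectic, $\theta_i=\Delta_i'\cdot\xi(T)-\Delta_i\cdot\dot\xi(T)$. Therefore
$$\{\theta_i,\theta_j\}=\Delta_i\cdot\Delta'_j-\Delta'_i\cdot\Delta_j.\tag{22}$$
This determines $\Omega$ on every timelike Kerr geodesic with $K>0$, and no curvature integral remains. Below we take $\ell=\sqrt K\,e_3$.

#### 4.2.1. Equatorial geodesics

Here $q=0$, so $y_3=0$. The complex number $Y=y_1+iy_2$ satisfies
$$|Y|^2=r^2+K,\qquad|\dot Y|^2=E^2-1+\frac{2M}r,\qquad\ddot Y=-\frac M{r^3}Y.$$
With $\Upsilon^2=L^2+a^2(1-E^2)$, the radial equation is
$$\dot r^2=E^2-1+\frac{2M}r-\frac{\Upsilon^2}{r^2}+\frac{2MK}{r^3}.\tag{23}$$
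We assume $\Upsilon^2>0$, which is automatic if $E^2<1$ or $a=0$, and take $\Upsilon>0$. The constant $C={\rm Im}(\bar Y\dot Y)$ satisfies
$$C^2=|Y|^2|\dot Y|^2-r^2\dot r^2=K(E^2-1)+\Upsilon^2=\big(E(L-aE)+a\big)^2.$$
Its sign will not affect $|\Omega|$.

By (18), $\mathcal B=-3M(y\otimes\ell+\ell\otimes y)/r^5$. The normal Jacobi component $\eta=\xi^3$ decouples, with $\mathcal E_{33}=M(r^2+3K)/r^5$. The angle $\theta_3$ depends only on $\xi^1,\xi^2$, while (21) gives
$$\theta_1+i\theta_2=-K^{-1/2}\big[\dot Y\eta-Y\dot\eta\big]_0^T.$$
Hence $|\Omega|=|\{\theta_1,\theta_2\}|$.

The second-order form of (23) is $\ddot r+\mathcal E_{33}r=\Upsilon^2/r^3$. So $\eta_\pm=re^{\mp i\gamma}$, with $\dot\gamma=\Upsilon/r^2$, solve the normal Jacobi equation. Define
$$A_\pm=\dot Y\eta_\pm-Y\dot\eta_\pm=Y\eta_\pm\Big[-\frac{K\dot r}{r(r^2+K)}+i\Big(\frac C{r^2+K}\pm\frac\Upsilon{r^2}\Big)\Big].\tag{24}$$
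They satisfy $\dot A_\pm=3MK\,Y\eta_\pm/r^5$. Equation (23) can be written as
$$K\dot r^2-C^2=(r^2+K)\Big(\frac{2MK}{r^3}-\frac{\Upsilon^2}{r^2}\Big).$$
Inserting this in (24) shows that $|A_\pm|=\rho_\pm(r)$. Computing ${\rm Im}(\dot A_\pm/A_\pm)$ shows that the argument of $A_\pm$ changes by $-\delta_\pm$, where
$$\rho_\pm(r)^2=(C\pm\Upsilon)^2+\frac{2MK^2}{r^3},\qquad\delta_\pm=3MK\int_0^T\frac{C\pm\Upsilon(1+K/r^2)}{r^3\rho_\pm(r)^2}\,d\tau.\tag{25}$$

The Wronskian of $r\cos\gamma$ and $r\sin\gamma$ is $\Upsilon$. A real Jacobi field is therefore $\eta=(c\,\eta_++\bar c\,\eta_-)/(2\sqrt\Upsilon)$, with $\{{\rm Re}\,c,{\rm Im}\,c\}=1$. The bracket $\{\theta_1,\theta_2\}$ is the Jacobian of the map $c\mapsto\theta_1+i\theta_2$. If $r_0$ and $r_1$ are the initial and final radii, we obtain
$$\begin{aligned}|\Omega|&=\frac{\big|\,|A_+(T)-A_+(0)|^2-|A_-(T)-A_-(0)|^2\big|}{4K\Upsilon}\\[2pt]&=\frac{\big|4C\Upsilon-\rho_+(r_0)\rho_+(r_1)\cos\delta_++\rho_-(r_0)\rho_-(r_1)\cos\delta_-\big|}{2K\Upsilon}.\end{aligned}\tag{26}$$
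Nothing diverges at the horizon. On an orbit which stays outside it, (26) is bounded independently of $T$.

#### 4.2.2. Inclined bound orbits

Put $p=\dot y$ and $\Lambda=y\times p$. Equation (19) has the commuting integrals [26]
$$H_N=\frac{p^2}2-\frac{Mr}{|\zeta|^2},\qquad C=\Lambda_3,\qquad\mathcal I=|\Lambda|^2-Kp_3^2+\frac{2Mrq^2}{|\zeta|^2}.$$
It separates in the spheroidal coordinates $r,q$:
$$\begin{aligned}|\zeta|^4\dot r^2&=(r^2+K)(2H_Nr^2+2Mr-\mathcal I)+KC^2,\\|\zeta|^4\dot q^2&=(K-q^2)(\mathcal I+2H_Nq^2)-KC^2.\end{aligned}\tag{27}$$
These are Carter's equations [24], with
$$2H_N=E^2-1,\qquad\pm\sqrt K\,C=EK+a(L-aE),\qquad\mathcal I=E^2K+2aE(L-aE)+a^2.\tag{28}$$

Assume that $C\ne0$, and that $r$ and $q$ oscillate between simple turning points $r_p<r_a$ and $\pm q_m\neq0$. The motion then lies on a regular invariant torus. Take action-angle variables $(\alpha,I)$ with $p\cdot dy=I\cdot d\alpha+dG$, where $G$ is single-valued. Let $\varpi(I)$ be the frequencies, and let $\Phi_T$ now denote the flow of (19).

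Setting $v=w\times\ell$ and $v=\ell$ in (21) gives
$$\ell\times\theta=-[d\Lambda]_0^T,\qquad\ell\cdot\theta=\tfrac32T\,dH_N+\big[\tfrac12p\cdot dy-d(y\cdot p)\big]_0^T.$$
Since $\alpha(T)=\alpha+T\varpi$, these combine into
$$\sqrt K\,\theta=d\big(T\nu\,e_3+N\circ\Phi_T-N\big),$$
where $\nu=H_N+\frac12I\cdot\varpi$ and $N=(-\Lambda_2,\Lambda_1,\frac12G-y\cdot p)$.

The brackets $\{\nu,N_i\circ\Phi_T\}=\{\nu,N_i\}\circ\Phi_T$ and $\{N_i\circ\Phi_T,N_j\circ\Phi_T\}$ are bounded, and
$$\{N_i\circ\Phi_T,N_j\}=-T\sum_{k,l}\frac{\partial\varpi_k}{\partial I_l}\Big(\frac{\partial N_i}{\partial\alpha_k}\circ\Phi_T\Big)\frac{\partial N_j}{\partial\alpha_l}+O(1).$$
Hence $|\Omega|=O(T)$. On a nonresonant torus, every angle derivative has zero time average, and this includes $\{\nu,N_i\}$. For $i=1,2$, the long-time mean of $K\{\theta_3,\theta_i\}/T$ is therefore $-\{\nu,N_i\}$, evaluated at the starting point. We conclude that
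$$\limsup_{T\to\infty}\frac{|\Omega|}T\ge\frac{|\{\Lambda,\nu\}|}K.\tag{29}$$

If $d\nu\ne0$, the right side is positive at almost every point of the torus. By analyticity, it is enough to show that it does not vanish identically. Write $d\nu=c_1dH_N+c_2dC+c_3d\mathcal I$ on the torus. By (27), there is a point with $y_3=0$, $p_3\ne0$ and $y\cdot p\ne0$. At that point
$$\{\Lambda,\nu\}=p_3\;e_3\times\big(c_2\,y\times e_3-2Kc_3\,p\big).$$
If this vanishes, the vector in parentheses is parallel to $e_3$. Its scalar product with $y$ gives $c_3=0$, and then $c_2=0$. The torque $\dot\Lambda=M\,{\rm Im}(\zeta^{-3})\,y\times\ell$ is nonzero for small $q\ne0$. So identical vanishing would also force $c_1=0$, a contradiction.

It remains to check that the two hypotheses are generic near the stable circular equatorial orbits, for which $r^2>3K$. At fixed $K$, the functions $\nu$ and $\varpi$ are analytic in $(r_p,r_a,q_m)$, and $I\cdot\varpi$ is the time average of $p^2$. As $r_p,r_a\to r$ and $q_m\to0$, the frequencies tend to the two epicyclic frequencies and the circular frequency of (19). Thus
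$$\nu\to\frac{MK}{r^3},\qquad\varpi\to\sqrt{\frac M{r^3}}\left(\sqrt{1-\frac{3K}{r^2}},\ \sqrt{1+\frac{3K}{r^2}},\ 1\right).$$
The first limit is not constant in $r$, and the three frequencies satisfy no fixed linear relation. So the nearby tori which are resonant or have $d\nu=0$ form a null set. By (28), the map $(a,E,L,K)\mapsto(H_N,C,\mathcal I,K)$ is a local diffeomorphism when $aEK\ne0$.

Hence, for almost every $a$ and almost every orbit close enough to a stable circular equatorial orbit,
$$0<\limsup_{T\to\infty}|\Omega|/T<\infty.$$
On these orbits the first-order loss accumulates even when the packet is optimized separately for each duration.

### 4.3. Schwarzschild black hole

Every geodesic is now equatorial. For $L>0$, equation (26) applies with $K=L^2$, $\Upsilon=L$ and $C=EL$. We write $r_S=2M$.

#### 4.3.1. Radial geodesics

Here $K=0$ and $\theta=0$. Every fixed profile of section 3.3 gives $1-F=O(\lambda^2)$, up to and including the horizon.

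#### 4.3.2. Circular orbits

Let $r>3M$, put $\mu=\sqrt{1-3M/r}$, and let $\phi$ be the azimuthal angle travelled. Then $L=\sqrt{Mr}/\mu$ and $E=(1-r_S/r)/\mu$. Equation (25) gives
$$\rho_\pm^2=\frac{L^2(1-r_S/r)(1\pm\mu)^2}{\mu^2},\qquad|\delta_\pm|=(1\mp\mu)\phi.$$
The optimal fidelity is therefore
$$F_{\rm opt}=1-\frac{\lambda\,(1-r_S/r)}{6\mu\sqrt{Mr}}\left|(1+\mu)^2\sin^2\frac{(1-\mu)\phi}2-(1-\mu)^2\sin^2\frac{(1+\mu)\phi}2\right|+o(\lambda).\tag{30}$$
The first-order loss is nonzero except at isolated values of $\phi$.

#### 4.3.3. Geodesics reaching the event horizon

Let Alice fall from rest at infinity. This means taking $E=1$ and letting $r_0\to\infty$ in the coefficient (26). In units where $r_S=1$, she is captured when $L<2$. Since $\rho_-(r_0)\to0$, the substitution $v=1/r$ gives
$$|\Omega|=\frac2L\,|1-\varrho\cos\delta|,\qquad\varrho=\sqrt{1+\frac{L^2}{4r_1^3}},\tag{31}$$
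$$\delta=\frac{3L}2\int_0^{1/r_1}\frac{\sqrt v\,(2+L^2v^2)\,dv}{(4+L^2v^3)\sqrt{1-L^2v(1-v)}}.$$
Her classical message must leave before she crosses the horizon. We therefore take $r_1\ge1$, with $r_1=1$ as the limiting case.

For $\frac32\le L<2$, equation (31) gives
$$|\Omega|\le\frac2L+\sqrt{1+\frac4{L^2}}\le3.$$
For $0<L\le\frac32$, we have $1-L^2v(1-v)\ge\frac7{16}$ and $\int_0^1\sqrt v\,(2+L^2v^2)\,dv<2$. So $\delta\le3L/\sqrt7$, and also $\varrho\le\frac54$. The two terms of $1-\varrho\cos\delta=(1-\varrho)+\varrho(1-\cos\delta)$ have opposite signs. Hence
$$|\Omega|\le\max\Big(\frac L4,\frac{\varrho\,\delta^2}L\Big)\le\frac{45L}{28}<3.$$

Now take $r_1=1$ and $L\to2^-$. Then $\varrho\to\sqrt2$, and $\delta$ diverges continuously because the radicand acquires a double zero at $v=\frac12$. So $\cos\delta=-1$ along a sequence of values of $L$, and $|\Omega|\to1+\sqrt2$ along it. Restoring units, the first-order loss at the horizon satisfies
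$$\frac{1+\sqrt2}6\,\frac\lambda{r_S}\ \le\ \sup_{0<L<2r_S}\frac{\lambda|\Omega|}6\ \le\ \frac\lambda{2r_S}.\tag{32}$$
The same divergence shows that $\varrho\cos\delta=1$ for infinitely many $L$. At these angular momenta, a suitable packet removes the first-order loss.

Remark: for $L>2r_S$ Alice escapes. As $r_1\to\infty$, equation (26) gives the loss $(1-\cos\delta_+)/(3mL)$. This coincides with the known leading error for rotating a qubit by an angle $\delta_+$ about a quantum angular momentum $j=mL$ [29]. It is an independent check of the constant in (1).

## 5. Conclusion

For a freely falling spin qubit read in its own frame, the smallest teleportation error is $\lambda|\Omega|/6+o(\lambda)$. The lower bound holds for all localized packets and all deterministic LOCC protocols, and Gaussian packets attain it. The error comes from the magnetic curvature along the path, and the horizon plays no special role. The coefficient vanishes for radial Schwarzschild infall and stays bounded on bound equatorial orbits. It can grow linearly on inclined Kerr orbits. The effect is very small for astrophysical black holes: $\lambda/r_S$ is about $10^{-16}$ for an electron and one solar mass.

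The result concerns the one-particle Dirac equation, so it does not include Hawking radiation. The limit $\lambda\to0$ is taken before any long-time limit. Finally, the spin alone is used as the resource. The full evolution is unitary, so joint operations on spin and motion could in principle recover the lost fidelity.
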